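\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\cl}[1]{\mathsf{#1}}
\newcommand{\idRIP}{\cl{idRIP}}
\newcommand{\cidRIP}{\cl{O}(1)\mbox{-}\cl{idRIP}}
\newcommand{\EXP}{\cl{EXP}}
\newcommand{\EEXP}{\cl{2EXP}}
\newcommand{\NEXP}{\cl{NEXP}}
\newcommand{\EXPSPACE}{\cl{EXPSPACE}}
\newcommand{\PNEXP}{\cl{P}^{\cl{NEXP}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\start}{\cl{start}}
\newcommand{\ind}{\mathbf{1}}

\title{Non-Cooperative Rational Proofs for Doubly Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

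\begin{document}
\sloppy
\maketitle

\begin{abstract}
In a rational proof, a polynomial-time verifier pays powerful provers so that self-interest leads them to reveal the correct answer. One might expect provers with separate interests to be more useful than provers who act as a team. Yet in the model of Chen, McCauley and Singh, where the provers coordinate on an equilibrium that is best for all of them, both kinds of provers top out at $\PNEXP$.

We analyze the same protocols under a textbook solution concept that needs no coordination, the iterated elimination of weakly dominated strategies. We require \emph{every} surviving strategy profile to give the correct answer. We prove that the languages with such proofs are exactly those in $\EEXP$, doubly exponential time. Two provers, three rounds and a constant utility gap suffice, and the order of elimination does not matter.

The resource behind this power is the \emph{depth} of the provers' reasoning, that is, the number of elimination steps. Three steps give exactly $\PNEXP$, polynomially many give nothing more, and exponentially many give exactly $\EXPSPACE$. Scaled down, our protocol shows that iterated dominance in explicitly given two-player Bayesian games is $\EXP$-complete, even with a constant additive gap. This answers a question of Conitzer and Sandholm.
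\end{abstract}

\section{Introduction}

A client who outsources a computation can guard against a wrong answer by demanding a proof, or by arranging the payments so that lying does not pay. Rational proofs~\cite{AzarMicali} formalize the second approach. When there are several provers, the payments define a game among them. The basic question is how much a polynomial-time client can learn by designing this game well.

Suppose that Arthur hires two provers, Merlin and Megan, and pays each of them separately. Suppose also that they have no way to agree on an equilibrium. What can Arthur still count on? Merlin will not follow a plan if another plan is never worse and sometimes better. Megan knows this, so she ignores such plans of Merlin's when she discards plans of her own. Merlin knows that in turn, and so on. This process is the iterated elimination of weakly dominated strategies. Arthur's task is to design a game in which whatever survives tells him the truth. We determine exactly which problems he can solve in this way.

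\paragraph*{Structure of the game.}
We use the protocols of Chen, McCauley and Singh~\cite{CMS19}. The \defn{verifier} runs in polynomial time and has private coins. He talks to each of the computationally unbounded \defn{provers} over a private channel, then outputs a bit and pays each prover. The only thing we change is the solution concept.

\paragraph*{Comparison to previous work.}
Provers who work as a team to convince the verifier can prove exactly $\NEXP$~\cite{BFL}. Two provers in a zero-sum refereed game can prove exactly $\EXP$~\cite{FK}. A team that maximizes its total payment can prove exactly $\PNEXP$~\cite{CMS16}.\footnote{In~\cite{CMS19} this class appears as $\cl{EXP^{poly\mbox{-}NEXP}}$, exponential time with polynomial-length queries to an $\NEXP$ oracle. It equals $\PNEXP$ by a census argument in the style of~\cite{Hem}. Binary search finds the number of yes-instances of the relevant lengths. One more query then guesses these instances with their witnesses and runs the machine.}

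Chen, McCauley and Singh~\cite{CMS19} posed the problem of designing proofs for provers who are neither a team nor adversaries. Their solution concept selects, in each part of the game, an equilibrium that every prover likes at least as much as the others. Under this concept, non-cooperation helps to handle adaptive oracle queries when the utility gap is polynomial. However, the largest class it reaches is the one that a team already reaches. This leaves open whether separate interests can ever take the verifier further. We show that they can, by an exponential.

\subsection{Contributions and Results}

\paragraph*{Solution concept and utility gap.}
We call a protocol an \emph{iterated-dominance rational interactive proof} (idRIP) if every strategy profile that survives the elimination gives the correct answer. Some profile always survives, and no choice among the survivors is assumed. The \emph{depth} of a protocol is the number of elimination steps it needs. A protocol has \emph{constant utility gap} if it remains correct when the provers may ignore every improvement below some constant.

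\paragraph*{Tight characterizations of idRIP classes.}
Figure~\ref{fig:results} lists our main results. The bracket gives the depth, and the prefix $\cl{O}(1)$ stands for constant utility gap. We write $\EEXP$ for deterministic time $2^{2^{\poly(n)}}$.

\begin{figure}[h]
\centering
\fbox{\begin{minipage}{0.9\textwidth}
\begin{theorem}\label{thm:main}
$\cidRIP=\idRIP=\EEXP$.
\end{theorem}
\begin{theorem}\label{thm:exp}
$\cidRIP[\cl{exp}]=\idRIP[\cl{exp}]=\EXPSPACE$.
\end{theorem}
\begin{theorem}\label{thm:poly}
$\cidRIP[3]=\idRIP[\cl{poly}]=\PNEXP$.
\end{theorem}
\end{minipage}}
\caption{The power of non-cooperative provers as a function of depth.}\label{fig:results}
\end{figure}

All our protocols for these theorems have three rounds of communication. Those for Theorems~\ref{thm:main} and~\ref{thm:exp} have two provers, and they work under every order of elimination.

The starting point for Theorem~\ref{thm:main} is that a prover's strategy is an exponentially long table, so it can hold the tape of an exponential-space alternating machine. We make the strategy that holds a configuration worth playing only if the other prover might hold its successors. Rejecting configurations are then eliminated from the leaves of the computation upward.

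The difficulty is that the verifier sees very little of each table. With a constant utility gap, a prover does not mind corrupting a constant fraction of his table, and this can happen at each of doubly exponentially many steps. We therefore store the tape in a \emph{linear locally testable} code. By linearity, a step of the machine adds a known codeword. By local testability, the noise is removed at every step and never accumulates. The verifier never decodes the tape: reading a cell is itself carried out by further eliminations.

For the upper bounds at bounded depth, the obstacle is that weak dominance is not monotone. Deleting one prover's strategies can \emph{save} a strategy of another. We show that one number per prover and step, a rank, captures all of this non-monotonicity.

\paragraph*{Non-cooperative versus cooperative and competing provers.}
By the time hierarchy theorem, Theorem~\ref{thm:main} separates our provers from refereed games unconditionally. It separates them from the provers of~\cite{CMS16,CMS19} unless $\PNEXP=\EXPSPACE=\EEXP$. Theorem~\ref{thm:poly} shows where those earlier models sit: their full power is that of three steps of reasoning.

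Two features of Theorem~\ref{thm:main} should be kept in mind. It asks for very deep reasoning, and by Theorem~\ref{thm:exp} exponential depth would not do unless $\EXPSPACE=\EEXP$. Also, its last step relies on weak dominance: a wrong answer is never better and is sometimes worse, but against some survivors it costs nothing. With strict dominance alone, one cannot go beyond $\NEXP\cap\cl{coNEXP}$ (Proposition~\ref{prop:strict}).

\paragraph*{Iterated dominance in Bayesian games.}
In matrix games, iterated strict dominance takes polynomial time. Conitzer and Sandholm~\cite{CS} showed that in Bayesian games it can take exponentially many steps, and asked whether its result can still be found in polynomial time. In Section~\ref{sec:bayes} we show that it cannot. The problem is $\EXP$-complete, and it stays hard with a constant additive gap.

\section{Rational Proofs by Iterated Dominance}\label{sec:model}

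\paragraph*{Notation.}
Let $L$ be a language, let $x$ be an input of length $n$, and let $L(x)\in\{0,1\}$ indicate whether $x\in L$. A protocol consists of a verifier $V$ and polynomially many provers $P_1,\dots,P_p$. In a \defn{round}, either $V$ sends a private message to every prover or every prover sends one to $V$. The number of rounds and the message lengths are polynomial in $n$. An ill-formed message is read as a fixed well-formed one. At the end $V$ outputs a bit and pays each $P_i$ an amount $R_i\in[-1,1]$.\footnote{In~\cite{CMS19} the total payment must also lie in $[-1,1]$. Our protocols have at most three provers, so dividing all payments by three achieves this.}

A \defn{strategy} of $P_i$ maps the messages he has received to his next message. Let $S_i$ be the finite set of his strategies, and let $S=\prod_i S_i$. For a product set $X=\prod_i X_i$ we write $X_{-i}=\prod_{j\ne i}X_j$. The expected payment of $P_i$ when he plays $s$ and the others play $t\in S_{-i}$ is $u_i(s,t)$. A \defn{mixture} is a probability distribution over strategies.

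\subsection{Solution concept for idRIP}

Let $Y\subseteq S_{-i}$ and $\gamma\ge0$. A mixture $\sigma$ \defn{$\gamma$-dominates} $s\in S_i$ against $Y$ if
\[
u_i(\sigma,t)\ge u_i(s,t)\ \text{ for all }t\in Y,
\qquad\text{and}\qquad
u_i(\sigma,t)>u_i(s,t)+\gamma\ \text{ for some }t\in Y .
\]
It \defn{strictly $\gamma$-dominates} $s$ if the second inequality holds for all $t\in Y$. We omit $\gamma$ when it is $0$, which gives the usual weak and strict dominance. A strategy $s\in X_i$ is $\gamma$-dominated \defn{in} $X$ if a mixture over $X_i$ $\gamma$-dominates it against $X_{-i}$.

An \defn{elimination sequence} is a chain of product sets $S=X^0\supseteq X^1\supseteq\cdots$ in which every strategy deleted from $X^k$ is dominated in $X^k$. We write $X^\infty=\bigcap_k X^k$. The sequence that deletes all dominated strategies at every step is called \defn{iterated admissibility}; see~\cite{BFK} for its foundations.

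\begin{definition}[idRIP]
A protocol is an \emph{idRIP for $L$ of depth $d(n)$}, where $d(n)$ may be $\infty$, if the following holds for every $x$. Under iterated admissibility, every profile in $X^{d(n)}$ makes $V$ output $L(x)$ with probability $1$.
\end{definition}

We write $\idRIP$, $\idRIP[\cl{exp}]$, $\idRIP[\cl{poly}]$ and $\idRIP[3]$ for the classes of languages with protocols of depth $\infty$, $2^{\poly(n)}$, $\poly(n)$ and $3$.

The next lemma is standard. It shows that the sets $X^k$ are never empty. It also shows that a dominating mixture may be taken over all of $S_i$ without changing which strategies are $\gamma$-dominated. We use both facts freely.

\begin{lemma}\label{lem:replace}
In an elimination sequence, for all $i$ and $k$ and every mixture $\sigma$ over $S_i$, some mixture $\sigma'$ over $X_i^k$ has $u_i(\sigma',t)\ge u_i(\sigma,t)$ for all $t\in X^k_{-i}$. If $\sigma$ is pure and all deleted strategies are dominated by pure strategies, then $\sigma'$ can be taken pure.
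\end{lemma}

\begin{proof}
We use induction on $k$; the case $k=0$ is trivial. Among the mixtures over $X_i^k$ that do at least as well as $\sigma$ against all of $X^k_{-i}$, choose $\sigma'$ to maximize $\sum_{t\in X^k_{-i}}u_i(\sigma',t)$. It gives no weight to a strategy that is dominated in $X^k$, since replacing that strategy by its dominator would raise the sum. So $\sigma'$ is a mixture over $X_i^{k+1}$. In the pure case, maximize over pure strategies instead.
\end{proof}

\subsection{Utility gap in idRIP protocols}

As in other work on rational proofs, we want protocols that tolerate provers who ignore small amounts of money. Call an elimination sequence \defn{$\gamma$-thorough} if every step deletes all strategies that are $\gamma$-dominated in the current set. Other dominated strategies may be deleted or kept.

\begin{definition}[Utility gap]
An idRIP of depth $d(n)$ has \emph{utility gap $\alpha(n)$} if, in every $1/\alpha(n)$-thorough elimination sequence, every profile in $X^{d(n)}$ makes $V$ output $L(x)$ with probability $1$.
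\end{definition}

\section{Lower Bounds: idRIP Protocols with Constant Utility Gap}\label{sec:lower}

We first express an alternating computation by inference rules that flip single tape cells, and then fix an encoding of the tape. These two ingredients give the protocol for $\EEXP$ and $\EXPSPACE$. The section ends with the protocol for $\PNEXP$.

\paragraph*{From alternating machines to rules.}
A \defn{rule system} with $K$ cells has finitely many \defn{states} and \defn{rules}. A \defn{statement} is a pair consisting of a state and a tape $w\in\F_2^K$. A rule $\rho$ has the form
\[
h(\rho)\ \leftarrow\ (h_0(\rho),\Delta_0(\rho)),\ (h_1(\rho),\Delta_1(\rho)).
\]
Here the \defn{head} $h(\rho)$ and the \defn{premise states} $h_0(\rho),h_1(\rho)$ are states, and each $\Delta_b(\rho)$ is $0$ or a unit vector $e_j$. A rule may be marked as \defn{pinned}. It \defn{applies} to $w$ if it is not pinned or if $w=0$. Let $T_0$ be the set of all statements, and let
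\[
T_{k+1}=\bigl\{(h(\rho),w): \rho\text{ applies to }w,\text{ and }(h_b(\rho),\,w+\Delta_b(\rho))\in T_k\text{ for }b=0,1\bigr\}.
\]
These finite sets decrease, so they stabilize. We call a statement \defn{true} if it lies in all of them. Thus a statement is true if and only if an applicable rule derives it from two true statements.

We take alternating machines in the following normal form. There is a read-only input and one binary work tape, initially all zero. Every non-halting configuration is existential or universal and has two successors.

\begin{lemma}\label{lem:rules}
Let $M$ be an alternating machine that accepts $(x,c)$ if and only if $c=L(x)$, using at most $K$ work cells and $\tau$ steps on every branch. Put $k^*=2K+2\tau+3$. There is a rule system with $K$ cells and with states $\start_0,\start_1$ such that:
\begin{enumerate}[label=(\alph*),nosep]
\item if $c=L(x)$, then $(\start_c,0)$ is true;
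\item if $c\neq L(x)$, then $T_{k^*}$ contains no statement whose state is a premise state of a rule with head $\start_c$. In particular, no statement $(\start_c,w)$ is true.
\end{enumerate}
States and rules have names of $O(\log n+\log K)$ bits. Given $x$ and $K$, a name can be checked and its rule written down in time $\poly(n,\log K)$.
\end{lemma}

\begin{proof}
A \emph{control state} $p$ consists of $c$, the internal state of $M$ and its head positions. Let $\cl{init}_c$ be the initial one. Suppose that $p$ is non-halting and that its work head is on cell $i$. The two successors of the configuration $(p,w)$ have the form $(p_b,w+\Delta_b)$, where $p_b$ and $\Delta_b\in\{0,e_i\}$ depend only on $x$, $p$ and the bit $a=w_i$. (A head that tries to leave the $K$ cells stays in place.)

The rules are as follows. When only one premise is shown, it is used twice. The bits $a,a',b,c$ and the cells $i,j\le K$ take all permitted values, and $\cl{read}(i,a,K+1)$ is another name for $\cl{zero}$.
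\begin{align*}
\top&\leftarrow(\top,0)\\
\cl{zero}&\leftarrow(\top,0) &&\text{(the only pinned rule)}\\
\cl{read}(i,a,j)&\leftarrow(\cl{read}(i,a,j+1),\,a'e_j) &&\text{with $a'=a$ if $j=i$}\\
p&\leftarrow(\top,0) &&\text{$p$ accepting}\\
p&\leftarrow(\cl{read}(i,a,1),0),\ ([p,a],0) &&\text{$p$ non-halting, head on cell $i$}\\
[p,a]&\leftarrow(p_0,\Delta_0),\ (p_1,\Delta_1) &&\text{$p$ universal}\\
[p,a]&\leftarrow(p_b,\Delta_b) &&\text{$p$ existential}\\
\cl{erase}(c,j)&\leftarrow(\cl{erase}(c,j+1),\,a'e_j)\\
\cl{erase}(c,K+1)&\leftarrow(\cl{zero},0),\ (\cl{init}_c,0)\\
\start_c&\leftarrow(\cl{erase}(c,1),0)
\end{align*}
Every $(\top,w)$ is true. The statement $(\cl{zero},w)$ is true if $w=0$ and is outside $T_1$ otherwise. The $K$ rules that lead from $\cl{read}(i,a,1)$ to $\cl{zero}$ add $a$ to cell $i$ and may change all other cells freely. So $(\cl{read}(i,a,1),w)$ is true if $w_i=a$, and is outside $T_{K+1}$ otherwise.

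Consider a configuration $(p,w)$ that is reachable from an initial one and whose branches all halt within $\ell$ steps. If it is accepted, induction on $\ell$ shows that it is true. Conversely, we claim that it is accepted if it lies in $T_{K+2+2\ell}$. For halting $p$ this holds because rejecting states have no rules. Otherwise, the rule that derives $(p,w)$ must use $a=w_i$, and $([p,a],w)\in T_{K+1+2\ell}$. Hence both successors, or one successor if $p$ is existential, lie in $T_{K+2+2(\ell-1)}$. The claim follows by induction.

If $c=L(x)$, then $(\cl{init}_c,0)$ is true, which gives (a). For (b), suppose that $(\cl{erase}(c,1),w)\in T_{k^*}$. Following $K+1$ rules gives a tape $w'$ such that $(\cl{zero},w')$ and $(\cl{init}_c,w')$ lie in $T_{K+2+2\tau}$. Then $w'=0$ and $M$ accepts $(x,c)$, so $c=L(x)$.
\end{proof}

\paragraph*{Encoding the tape.}
Let $\F$ be a finite field of characteristic $2$, and let $Z$ be a finite set of \defn{points}.

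\begin{definition}\label{def:code}
Let $0<\delta\le1\le C$. A \emph{$(\delta,C)$-testable code} with $K$ cells consists of an $\F_2$-linear map $w\mapsto\widehat w$ from $\F_2^K$ to functions $Z\to\F$, a distribution on pairs $(z,q)$ with $z\in q\subseteq Z$, and sets $A_q$ of functions $q\to\F$. They satisfy the following.
\begin{enumerate}[nosep]
\item The point $z$ is uniform on $Z$, and given $q$ it is uniform on $q$. Also $\widehat w|_q\in A_q$ for all $w$.
\item If $w\ne0$, then $\widehat w$ is nonzero on at least a $\delta$ fraction of $Z$.
\item For every choice of $g_q\in A_q$ for all $q$, and every $f:Z\to\F$, there is a $w$ with
\[
\Pr_{(z,q)}[g_q(z)\ne\widehat w(z)]\ \le\ C\cdot\Pr_{(z,q)}[g_q(z)\ne f(z)].
\]
\end{enumerate}
\end{definition}

We call a set $q$ of positive probability a \defn{question}, and a member of $A_q$ a \defn{view}. The distribution of $q$ is denoted by $\pi$.

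\begin{lemma}\label{lem:code}
For every $m\ge1$ there is a $(1/2,10)$-testable code with $2^m\le K\le 2^{O(m)}$ cells. Points, questions and views have $\poly(m)$-bit descriptions. In time $\poly(m)$ one can sample $z$, sample $q$ given $z$, check and evaluate a view, and compute $\widehat{e_j}(z)$.
\end{lemma}

\begin{proof}
We use the low-degree test of Friedl and Sudan~\cite{FS}, in the following form. There is a constant $c_0$ such that this holds whenever $|\F|\ge c_0d$. Let $f:\F^m\to\F$, and for $y,y'\in\F^m$ let $G_{y,y'}$ be a univariate polynomial of degree at most $d$. Suppose that $G_{y,y'}(r)\neq f(y+ry')$ with probability $\varepsilon\le1/10$ over uniform $y,y'\in\F^m$ and $r\in\F$. Then $f$ agrees with a polynomial of total degree at most $d$ on all but a $2\varepsilon$ fraction of $\F^m$.

Take $d=m$ and $Z=\F^m$, where $\F$ is the smallest field of characteristic $2$ with $|\F|\ge\max(c_0,2)\,m$. The polynomials of total degree at most $m$ form an $\F_2$-space of dimension $K=\binom{2m}{m}\log_2|\F|$. It has a basis of monomials multiplied by elements of an $\F_2$-basis of $\F$. Let $\widehat w$ be the polynomial with coordinates $w$ in this basis. The $j$th basis element can be computed from $j$ in polynomial time.

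Given $z$, let $q=\{z+ry':r\in\F\}$ for a uniform direction $y'$. This set is a line, or a single point if $y'=0$. It is described in a canonical way that depends only on the set. The views are the polynomials of degree at most $m$ on $q$.

Property~1 is clear, and property~2 is the Schwartz--Zippel lemma. For property~3, let $\varepsilon=\Pr[g_q(z)\ne f(z)]$. If $\varepsilon>1/10$ there is nothing to prove. Otherwise put $G_{y,y'}(r)=g_q(y+ry')$, where $q=\{y+ry':r\in\F\}$. The low-degree test gives a $w$ with $\Pr[f(z)\ne\widehat w(z)]\le2\varepsilon$, and so $\Pr[g_q(z)\ne\widehat w(z)]\le3\varepsilon$.
\end{proof}

\paragraph*{The protocol.}
Fix a $(\delta,C)$-testable code and a rule system from Lemma~\ref{lem:rules}, both with $K$ cells. Let $\eta$ be the largest power of $2$ with $\eta\le\delta/(400C)$.

A \defn{label} is a pair $(\rho,b)$ consisting of a rule and a bit $b$, called the \defn{index}. A prover's answer to a question $q$ consists of a \defn{report} $c\in\{0,1\}$ and one of two moves:
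\begin{itemize}[nosep]
\item a \defn{bet} against an index $b\in\{0,1\}$;
\item a \defn{claim}, made of a label $(\rho,b)$, a second label called its \defn{tag}, and a view $v\in A_q$. The view must be $0$ if $\rho$ is pinned.
\end{itemize}
Informally, a claim says: ``My views encode a tape $w$ for which $\rho$ derives $(h(\rho),w)$. I offer this statement as premise $b$ to the label named in my tag.'' The protocol is in Figure~\ref{fig:main}.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}[leftmargin=15pt]
\item $V$ secretly chooses one of two tests, each with probability $1/2$.

\emph{Label test:} draw $q_1,q_2$ independently from $\pi$.

\emph{Point test:} draw a uniform point $z$, then draw $q_1,q_2$ independently given $z$.
\item $V$ sends $q_i$ to $P_i$, who answers. $V$ outputs the report of $P_1$.
\item A claim with label $\lambda=(\rho,b)$ and view $v$ \emph{passes} if the other prover makes a claim, with some label $(\rho',b')$ and view $v'$, such that
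\begin{enumerate}[nosep]
\item the other prover's tag is $\lambda$, and $h(\rho')=h_{b'}(\rho)$;
\item in a point test, also $v'(z)=v(z)+\widehat{\Delta_{b'}(\rho)}(z)$.
\end{enumerate}
Otherwise the claim \emph{fails}.
\item Each prover receives a main payment plus a bonus.

\emph{Main payment:} A claim earns $0$ if it passes and $-1$ if it fails. A bet against $b$ earns $-2\eta$ if the other prover makes a claim of index $b$, and $\eta$ otherwise.

\emph{Bonus:} A report $c$ earns $\eta$ if the other prover makes a claim whose rule has head $\start_c$, and $0$ otherwise.
\end{enumerate}
\end{minipage}}
\caption{The two-prover protocol, in its two-round version.}\label{fig:main}
\end{figure}

In the \defn{three-round version}, each prover sends everything except his view before he gets his question. Its strategies are those strategies of the two-round version whose answers differ only in their views. The next two lemmas hold for both versions.

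The bets enforce the conjunction of the two premises. A claim can beat both bets only if the other prover might supply premise $0$ and might also supply premise $1$.

Call a strategy \defn{honest} if there are a label $(\rho,b)$, a tag and a tape $w$ with the following properties. The rule $\rho$ applies to $w$, and both statements $(h_{b'}(\rho),w+\Delta_{b'}(\rho))$ are true. On every question $q$, the strategy reports $L(x)$ and makes the claim with this label, this tag and the view $\widehat w|_q$. By Lemma~\ref{lem:rules}(a), there is an honest strategy $t^*$ whose rule has head $\start_{L(x)}$ and whose tape is $0$.

\begin{lemma}[Completeness]\label{lem:complete}
No elimination sequence ever deletes an honest strategy.
\end{lemma}

\begin{proof}
Suppose that $X^k$ contains all honest strategies of both provers. Let $s$ be an honest strategy of $P_i$, with label $\lambda=(\rho,b)$ and tape $w$. For $b'=0,1$, the statement $(h_{b'}(\rho),w+\Delta_{b'}(\rho))$ is true, so some rule $\rho_{b'}$ derives it from true statements. Let $t_{b'}$ be the other prover's honest strategy with label $(\rho_{b'},b')$, tag $\lambda$ and tape $w+\Delta_{b'}(\rho)$. Let $\mu$ be uniform on $t_0$ and $t_1$.

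Consider any answer to a question $q$ against $\mu$. A bet has expected main payment $(\eta-2\eta)/2<0$. A claim has expected main payment at most $0$, with equality exactly when it never fails. By the two conditions in step~3 and by linearity, this happens exactly when its label is $\lambda$ and its view is $\widehat w|_q$. The report $L(x)$ earns the largest bonus, because by Lemma~\ref{lem:rules}(b) no honest strategy uses a rule with head $\start_{1-L(x)}$. Hence $s$ is a best response to $\mu$, and every best response has the same label and view as $s$ on every question.

Now let $\sigma$ be a mixture that does at least as well as $s$ against all of $X^k_{-i}$. It uses only best responses to $\mu$. A prover's own tag does not affect his payment, so $\sigma$ and $s$ earn the same main payment against every strategy. Against $t^*$, the strategy $s$ earns the bonus with certainty, so $\sigma$ must always report $L(x)$. Thus $\sigma$ and $s$ earn the same against every strategy, and $\sigma$ does not dominate $s$.
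\end{proof}

A \defn{false start} is a claim whose rule has head $\start_{1-L(x)}$. The next lemma shows that false starts are removed by strict dominance alone.

\begin{lemma}[Soundness]\label{lem:sound}
Let $0\le\gamma\le\eta/4$. Let $X^0\supseteq X^1\supseteq\cdots$ be any nonempty product sets such that no strategy in $X_i^{k+1}$ is strictly $\gamma$-dominated against $X^k_{-i}$ by a pure strategy in $S_i$. If $k\ge k^*+2$, then every strategy in $X_i^k$ makes a false start with probability at most $2\gamma/\eta$.
\end{lemma}

We prove the lemma through three claims. Put $\xi=30C\eta$. By the choice of $\eta$,
\begin{equation}\label{eq:params}
\xi<1/12,\qquad 2\xi+6\eta<\delta,\qquad 1-6\eta>1/2\ge2\gamma/\eta .
\end{equation}
Call a strategy \defn{full} if it makes a claim with probability at least $1-6\eta$. We say that a strategy \defn{represents} $(\lambda,w)$ if, with probability at least $1-\xi$ over $(z,q)$, its answer to $q$ is a claim with label $\lambda$ and a view $v$ such that $v(z)=\widehat w(z)$.

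The first claim says that a surviving strategy has a surviving partner for each index.

\begin{claim}\label{cl:partner}
Let $s\in X_i^{k+1}$ and $b\in\{0,1\}$. Let $D$ be a set of questions on which $s$ makes claims, with $\pi(D)>2\gamma/\eta$. In the three-round version, let $D$ consist of all questions. Then there is a full $t\in X^k_{-i}$ such that, conditioned on $q_i\in D$:
\begin{enumerate}[label=(\roman*),nosep]
\item in each of the two tests, the claim of $s$ fails against $t$ with probability less than $6\eta$;
\item $t$ makes a claim of index $b$ with probability more than $1/6$.
\end{enumerate}
\end{claim}

\begin{proof}
Change $s$ so that it bets against $b$ on $D$, keeping its reports. Against a strategy $t$, this change gains $\pi(D)(\eta-3\eta\beta+\phi)$. Here $\beta$ is the probability that $t$ makes a claim of index $b$, and $\phi$ is the probability that the claim of $s$ fails, both conditioned on $q_i\in D$. By hypothesis, for some $t\in X^k_{-i}$ the gain is at most $\gamma<\pi(D)\eta/2$. So $\phi+\eta/2<3\eta\beta$, which gives $\beta>1/6$ and $\phi<3\eta$.

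The question $q_i$ has distribution $\pi$ in both tests. So each test still has probability $1/2$ after conditioning, and (i) follows. In the label test the two questions are independent, and a claim fails whenever the other prover bets. Hence $t$ is full.
\end{proof}

\begin{claim}\label{cl:decode}
For $k\ge1$, every full $s\in X_i^k$ represents some pair $(\lambda,w)$.
\end{claim}

\begin{proof}
Let $D$ be the set of all questions on which $s$ makes a claim, and take $t$ from Claim~\ref{cl:partner}. In the label test, fix a question to $t$ for which $s$ fails with probability less than $6\eta$ given $D$. On this question $t$ makes a claim; let $\lambda=(\rho,b)$ be its tag. Then $s$ makes a claim with label $\lambda$ with probability at least $(1-6\eta)^2\ge1-12\eta$.

Let $g_q$ be the view of $s$ on $q$, or $0$ if $s$ bets. Consider the point test with questions $q$ to $s$ and $q'$ to $t$. Except with probability $18\eta$, the strategy $s$ makes a passing claim with label $\lambda$. In that case $g_q(z)=v'(z)+\widehat{\Delta_{b'}(\rho)}(z)$, where $v'$ and $b'$ are the view and index of $t$ on $q'$. The right side depends only on $z$ and $q'$, and $q'$ is independent of $q$ given $z$. Fixing the best $q'$ for each $z$ gives a function $f$ with $\Pr[g_q(z)\ne f(z)]\le18\eta$.

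By testability, some $w$ has $\Pr[g_q(z)\ne\widehat w(z)]\le18C\eta$. Since $12\eta+18C\eta\le\xi$, the strategy $s$ represents $(\lambda,w)$.
\end{proof}

The error $\xi$ in Claim~\ref{cl:decode} does not depend on $k$. This is what lets the following induction run for doubly exponentially many steps.

\begin{claim}\label{cl:induct}
For $k\ge1$, if a full $s\in X_i^k$ represents $((\rho,b),w)$, then $(h(\rho),w)\in T_{k-1}$.
\end{claim}

\begin{proof}
The case $k=1$ is trivial. Assume the claim for $k$ and both provers, and let a full $s\in X_i^{k+1}$ represent $((\rho,b),w)$. If $\rho$ is pinned, then $\widehat w$ is nonzero on at most a $\xi<\delta$ fraction of the points, so $w=0$. Thus $\rho$ applies to $w$.

Fix $b'\in\{0,1\}$. Let $D$ be the set of all questions on which $s$ makes a claim, and take $t\in X^k_{-i}$ from Claim~\ref{cl:partner} for the index $b'$. By Claim~\ref{cl:decode} and the induction hypothesis, $t$ represents a pair $((\rho',b''),w')$ with $(h(\rho'),w')\in T_{k-1}$. It makes a claim of index $b'$ with probability more than $\pi(D)/6>1/12>\xi$. Therefore $b''=b'$.

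In the point test, with probability at least $1-2\xi-6\eta>1-\delta$, both strategies agree with the pairs they represent and the claim of $s$ passes. When this happens,
\[
h(\rho')=h_{b'}(\rho)\qquad\text{and}\qquad \widehat{w'}(z)=\widehat w(z)+\widehat{\Delta_{b'}(\rho)}(z).
\]
The second equation thus holds on more than a $1-\delta$ fraction of the points, which forces $w'=w+\Delta_{b'}(\rho)$. So $(h_{b'}(\rho),w+\Delta_{b'}(\rho))\in T_{k-1}$ for both values of $b'$, and $(h(\rho),w)\in T_k$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sound}]
Let $s\in X_i^k$ with $k\ge k^*+2$. Let $D$ be the set of questions on which $s$ makes a false start, and suppose that $\pi(D)>2\gamma/\eta$. Claim~\ref{cl:partner} gives a full $t\in X^{k-1}_{-i}$. By Claims~\ref{cl:decode} and~\ref{cl:induct}, it represents a pair $((\rho',b'),w')$ with $(h(\rho'),w')\in T_{k-2}\subseteq T_{k^*}$.

Consider the label test conditioned on $q_i\in D$. With probability at least $1-6\eta-\xi>0$, the claim of $s$ passes while $t$ uses the label $(\rho',b')$. So $h(\rho')$ is a premise state of a rule with head $\start_{1-L(x)}$. This contradicts Lemma~\ref{lem:rules}(b).
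\end{proof}

\paragraph*{Constant-gap protocols for $\EEXP$ and $\EXPSPACE$.}
One step of weak dominance now turns the survival of $t^*$ into a correct report.

\begin{lemma}\label{lem:lower}
Every $L\in\EEXP$ has a two-prover three-round idRIP with utility gap $2^{15}$. If $L\in\EXPSPACE$, its depth can be taken to be exponential. Moreover, if any elimination sequence reaches a set with no $2^{-15}$-dominated strategy, then every profile in that set gives the correct answer.
\end{lemma}

\begin{proof}
By Chandra, Kozen and Stockmeyer~\cite{CKS}, $\EEXP$ is alternating exponential space and $\EXPSPACE$ is alternating exponential time. So there is a machine $M$ as in Lemma~\ref{lem:rules} that uses $2^m$ cells, with $m=\poly(n)$, and halts on every branch. If $L\in\EXPSPACE$, we can also take $\tau=2^{\poly(n)}$.

Use the code of Lemma~\ref{lem:code} and the three-round version of the protocol. The verifier runs in polynomial time, and $\eta=2^{-13}$. Put $\gamma=\eta/4=2^{-15}$.

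A $\gamma$-thorough elimination sequence satisfies the hypothesis of Lemma~\ref{lem:sound}. In the three-round version, a strategy makes a false start with probability $0$ or $1$. Since $2\gamma/\eta=1/2$, no strategy in $X^{k^*+2}$ makes one. By Lemma~\ref{lem:complete}, the strategy $t^*$ is still present.

Now take a strategy of $P_1$ with the wrong report, and change only the report. Against $X_2^{k^*+2}$ the wrong report never earns the bonus, so the change never loses. Against $t^*$ it gains $\eta>\gamma$. Hence every strategy in $X_1^{k^*+3}$ reports $L(x)$. The depth $k^*+3$ is exponential when $\tau$ is.

For the last statement, let $X$ be the set reached. Apply Lemma~\ref{lem:sound} to the constant sequence $X,X,\dots$ and argue in the same way.
\end{proof}

\begin{remark}
With $\gamma=0$, the same proof applies to the two-round version. So one question and one answer per prover suffice for $\EEXP$ if no utility gap is required.

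Only the last step used weak dominance. Suppose that in the three-round version $V$ outputs $c$ when $P_1$ makes a claim whose rule has head $\start_c$, and ``don't know'' otherwise. Then no profile that survives iterated \emph{strict} dominance gives a wrong answer, and some surviving profile gives the right one. In this sense $\EEXP$ also has proofs that are sound against all rationalizable provers.
\end{remark}

\paragraph*{A depth-three protocol for $\PNEXP$.}
Let $M$ be a polynomial-time machine that decides $L$ with exactly $m$ queries to an $\NEXP$ oracle. For $a\in\{0,1\}^m$, let $M(a)$ be its output on $x$ when the $j$th query gets the answer $a_j$. Call $a$ \defn{feasible} if every query answered with $1$ in this run is a yes-instance. Feasibility is in $\NEXP$.

As in Krentel's work~\cite{Krentel}, the string $a^*$ of correct answers is the lexicographically largest feasible string. Indeed, a larger string first differs from $a^*$ by answering $1$ to a no-instance. The protocol in Figure~\ref{fig:three} eliminates infeasible strings first, and then feasible strings that are too small. It uses the two-prover one-round proof for $\NEXP$ of Feige and Lov\'asz~\cite{FL}, with perfect completeness and soundness error at most $1/3$.

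\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{0.94\textwidth}
\begin{enumerate}[leftmargin=15pt]
\item $P_1$ \emph{asserts} a string in $\{0,1\}^m$, or sends $\cl{pass}$, or sends $\cl{decoy}$. $P_2$ sends a string $a^{(2)}$ and a report $c$. $P_3$ sends a string $a^{(3)}$ and one of $\cl{keep}$, $\cl{lower}$, $\cl{raise}$. $V$ outputs $c$.
\item If $P_1$ asserted $a^{(2)}$, then $V$ runs the two-prover proof that $a^{(2)}$ is feasible, with $P_1$ and $P_2$.
\item $R_1=0$ if $P_1$ sent $\cl{pass}$. $R_1=1$ if the proof was run and accepted. Otherwise $R_1=-1$.

$R_2=1$ if $P_3$ sent $\cl{keep}$ and $M(a^{(3)})=c$. Otherwise $R_2=0$.

$R_3=\frac12\ind[a^{(3)}=a^{(2)}]+\frac18 y$, where
\[
y=\begin{cases}
0&\text{for }\cl{keep},\\
1-3\cdot\ind[P_1\text{ asserts }a^{(3)}]&\text{for }\cl{lower},\\
\ind[P_1\text{ asserts a string larger than }a^{(3)}]-\ind[P_1\text{ sends }\cl{decoy}]&\text{for }\cl{raise}.
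\end{cases}
\]
\end{enumerate}
\end{minipage}}
\caption{A protocol of depth three for $\PNEXP$.}\label{fig:three}
\end{figure}

\begin{lemma}\label{lem:three}
Every $L\in\PNEXP$ has a three-prover three-round idRIP of depth $3$ with utility gap $16$.
\end{lemma}

\begin{proof}
Fix a $1/16$-thorough elimination sequence. Sending $\cl{decoy}$ or asserting an infeasible string earns at most $-1/3$ against every profile, while $\cl{pass}$ earns $0$. So the first step deletes all such strategies of $P_1$.

Next we show by induction that, for every $k$:
\begin{enumerate}[label=(\roman*),nosep]
\item $X_2^k$ contains every strategy that reports $L(x)$;
\item $X_1^k$ contains a strategy that asserts $a^*$;
\item $X_3^k$ contains $(a^*,\cl{keep})$.
\end{enumerate}
Statement (ii) follows from (i) for the same $k$. Indeed, by perfect completeness $P_1$ can earn $1$ against some strategy of $P_2$ that sends $a^*$ and reports $L(x)$. By Lemma~\ref{lem:replace}, so can a mixture over $X_1^k$, and this mixture must assert $a^*$.

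Statements (i) and (iii) hold for $k=0$. Assume all three for $k$. Against $(a^*,\cl{keep})$, only the report $L(x)$ earns $1$, and $P_2$'s payment depends on his strategy only through the report. So no strategy that reports $L(x)$ is dominated, which gives (i) for $k+1$.

For (iii), let $P_2$ send $a^*$. Then $(a^*,\cl{keep})$ earns $1/2$, and every strategy of $P_3$ with another string earns at most $1/8$. If $k=0$, let $P_1$ assert $a^*$ or send $\cl{decoy}$, each with probability $1/2$. Both $\cl{lower}$ and $\cl{raise}$ then have $y$ negative in expectation, so $(a^*,\cl{keep})$ is the unique best response. If $k\ge1$, let $P_1$ assert $a^*$. The best responses are then $(a^*,\cl{keep})$ and $(a^*,\cl{raise})$. These two earn the same against all of $X^k_{-3}$, since $P_1$ no longer sends $\cl{decoy}$ or asserts a string larger than $a^*$. In both cases $(a^*,\cl{keep})$ is not dominated.

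The second step deletes $(a,\cl{keep})$ for every $a\ne a^*$. If $a$ is infeasible, then $(a,\cl{lower})$ gains $1/8$ against all of $X^1_{-3}$. If $a$ is feasible, then $a<a^*$. In that case $(a,\cl{raise})$ never loses against $X^1_{-3}$, and it gains $1/8$ when $P_1$ asserts $a^*$.

Against $X^2_{-2}$, a wrong report therefore always earns $0$. The right report earns at least $0$, and earns $1$ against $(a^*,\cl{keep})$. So the third step deletes all wrong reports.
\end{proof}

\section{Upper Bounds: idRIP Protocols of Each Depth}\label{sec:upper}

Fix a protocol with $p$ provers and an input $x$, and let $X^0\supseteq X^1\supseteq\cdots$ be iterated admissibility. A \defn{run} consists of the verifier's coins and all the messages. Let $N=2^{\poly(n)}$ be the number of runs. A strategy can be written with $\poly(N)$ bits.

\paragraph*{Unbounded depth.}
Here it is enough to write down the game.

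\begin{lemma}\label{lem:upper}
$\idRIP\subseteq\EEXP$.
\end{lemma}

\begin{proof}
There are $2^{\poly(N)}$ profiles, and their expected payments can be tabulated in time $2^{\poly(N)}$. Whether a strategy is dominated in a given set is a linear program of this size. The sequence stabilizes after at most $\sum_i|S_i|$ steps. Compute $X^\infty$ and run $V$ on any profile in it.
\end{proof}

\paragraph*{Certifying that a strategy is undominated.}
At bounded depth we cannot afford to list the sets $X^k$. We would like to certify that a strategy survives by exhibiting a few surviving profiles of the others. For weak dominance, we must also know that these few profiles are representative of all survivors. A rank computation provides this.

For $t\in S_{-i}$, let $y(t)\in\{0,1\}^N$ indicate the runs in which $V$ follows the protocol and the provers other than $P_i$ follow $t$. For each fixed $s$, the payment $u_i(s,t)$ is a linear function of $y(t)$. The \defn{rank} of a set of profiles is the dimension of the real span of their vectors $y(t)$.

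\begin{lemma}\label{lem:cert}
Let $Y\subseteq S_{-i}$ be nonempty. A strategy $s\in S_i$ is undominated against $Y$ if and only if there are $t_1,\dots,t_\ell\in Y$ and positive weights $\omega_1,\dots,\omega_\ell$ such that
\begin{enumerate}[nosep]
\item $\{t_1,\dots,t_\ell\}$ has the same rank as $Y$, and
\item $s$ maximizes $\sum_j\omega_ju_i(s',t_j)$ over $s'\in S_i$.
\end{enumerate}
We may take $\ell\le2N$ and weights of $\poly(N)$ bits. Condition~2 can then be checked in time $\poly(N)$.
\end{lemma}

\begin{proof}
Suppose that the two conditions hold, and that $\sigma$ does at least as well as $s$ against all of $Y$. The difference $u_i(\sigma,t)-u_i(s,t)$ is linear in $y(t)$ and nonnegative on $Y$. By condition~2 it vanishes at every $t_j$. By condition~1 it then vanishes on all of $Y$. So $\sigma$ does not dominate $s$.

Conversely, an undominated strategy is a best response to some distribution $\mu$ that gives positive probability to every member of $Y$~\cite[Lemma~4]{Pearce}. Choose $B\subseteq Y$ whose vectors form a basis of the span of $y(Y)$. By Carath\'eodory's theorem for cones, $\sum_{t\in Y\setminus B}\mu(t)y(t)$ is a positive combination of at most $N$ of its terms. Together with $B$, this gives at most $2N$ profiles and positive weights with the same weighted sum of vectors as $\mu$. They satisfy both conditions.

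For these profiles, the weight vectors with all $\omega_j\ge1$ that satisfy condition~2 form a nonempty polyhedron in dimension at most $2N$. Each of its inequalities has $\poly(N)$ bits. So it contains a point of $\poly(N)$ bits, however many inequalities there are~\cite[Chapter~10]{Schrijver}. Finally, a best response to given weights is found by backward induction over the message histories of $P_i$, in time $\poly(N)$.
\end{proof}

\paragraph*{Polynomial and exponential depth.}
Let $r_{i,k}\le N$ be the rank of $X^k_{-i}$. Define certificates of membership recursively. Membership in $X_i^0$ needs no certificate. A certificate for $s\in X_i^{k+1}$ consists of
\begin{itemize}[nosep]
\item a certificate for $s\in X_i^k$;
\item at most $2N$ profiles in $S_{-i}$ of rank $r_{i,k}$, with weights satisfying condition~2 of Lemma~\ref{lem:cert};
\item a certificate of membership in $X^k$ for every strategy in these profiles.
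\end{itemize}
By Lemmas~\ref{lem:replace} and~\ref{lem:cert}, a strategy lies in $X_i^k$ if and only if it has such a certificate. The certificate is a tree of height $k$ and branching at most $2Np+1$, with $\poly(N)$ bits at each node. Checking it requires only the ranks $r_{j,k'}$ with $k'<k$.

\begin{lemma}\label{lem:bounded}
$\idRIP[\cl{poly}]\subseteq\PNEXP$ and $\idRIP[\cl{exp}]\subseteq\EXPSPACE$.
\end{lemma}

\begin{proof}
The sets $X^k$ decrease and stay nonempty, so we may replace the depth by an easily computed upper bound $d$.

Suppose that $d$ is polynomial. We compute the ranks for $k=0,1,\dots,d-1$ in order. The ranks found so far take $\poly(n)$ bits. Given them, consider the question: \emph{are there $r$ profiles in $S_{-i}$ with linearly independent vectors, all of whose strategies have certificates of height $k$?} Such certificates have size $(2Np+1)^k\poly(N)=2^{\poly(n)}$, so this is an $\NEXP$ question. Binary search on $r$ finds $r_{i,k}$. A last query asks whether some profile with certificates of height $d$ makes $V$ output $1$ on the all-zero coins. Its answer is $L(x)$.

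Suppose that $d$ is exponential. The table of all ranks now takes exponential space. Given the earlier ranks, we decide whether a certificate exists by trying all contents of its root and recursing on the children one at a time. This uses space $d\cdot\poly(N)$. Each of the questions above can thus be answered by exhaustive search in exponential space.
\end{proof}

Theorem~\ref{thm:main} follows from Lemmas~\ref{lem:lower} and~\ref{lem:upper}. Theorem~\ref{thm:exp} follows from Lemmas~\ref{lem:lower} and~\ref{lem:bounded}. Theorem~\ref{thm:poly} follows from Lemmas~\ref{lem:three} and~\ref{lem:bounded}.

\paragraph*{Strict dominance alone.}
We close the section by showing that the step of weak dominance in our protocol cannot be avoided unless $\NEXP=\EEXP$.

\begin{proposition}\label{prop:strict}
Suppose that a protocol outputs $L(x)$ with probability $1$ on every profile that survives iterated elimination of strictly dominated strategies. Then $L\in\NEXP\cap\cl{coNEXP}$.
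\end{proposition}

\begin{proof}
Call a nonempty product set $W$ \emph{self-justifying} if every $s\in W_i$ is a best response to some distribution on $W_{-i}$. By induction on the steps, strict elimination never deletes a strategy of such a set.

The supports of a mixed Nash equilibrium form a self-justifying set. A prover's mixture affects payments only through the probability that he is consistent with each run. So by Carath\'eodory's theorem we can shrink each support to at most $N+1$ strategies and still have an equilibrium. Then $|W|\le(N+1)^p=2^{\poly(n)}$.

A nondeterministic exponential-time machine can guess such a set $W$ and the distributions, which need only exponentially many bits, as in Lemma~\ref{lem:cert}. It checks the best responses and runs $V$ on a profile in $W$. Some guess passes the checks, and every guess that passes yields $L(x)$.
\end{proof}

\section{Additional Related Work}

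\paragraph*{Dominance as a solution concept.}
Mechanisms solved by iterated weak dominance go back to Moulin~\cite{Moulin} and to Abreu and Matsushima~\cite{AM}. Halpern and Teague~\cite{HT} brought the concept into cryptography. Iterated strict dominance corresponds to the rationalizability of Bernheim~\cite{Bernheim} and Pearce~\cite{Pearce}, with correlated beliefs when there are more than two players.

\paragraph*{Complexity of elimination.}
For matrix games, the complexity of elimination was studied by Knuth, Papadimitriou and Tsitsiklis~\cite{KPT}, by Gilboa, Kalai and Zemel~\cite{GKZ}, and by Conitzer and Sandholm~\cite{CS}. Pauly~\cite{Pauly} proved that iterated strict dominance is $\cl{P}$-complete by simulating monotone circuits. The idea that a strategy survives only while certain other strategies do comes from this line of work. There every gate has its own row of the matrix. Here the number of gates is exponential in the size of the game tree, and the gates must be compared by local tests.

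\paragraph*{Codes inside games.}
Babichenko, Papadimitriou and Rubinstein~\cite{BPR} proposed a PCP theorem for Nash equilibria. Rubinstein~\cite{Rub} used locally checkable encodings of the vertices of a path inside a game, an idea that our encoding of configurations resembles. A proof of the conjecture of~\cite{BPR} has recently been announced~\cite{OpenAI}. Those results concern the class $\cl{PPAD}$, whose solutions have short certificates, and we do not use them.

\section{Iterated Dominance in Bayesian Games}\label{sec:bayes}

A two-player \defn{Bayesian game} is given explicitly by finite sets of types and actions, a prior on pairs of types, and tables of payoffs. A strategy maps types to actions. As in~\cite{CS}, dominance compares whole strategies by their expected payoffs. The two-round protocol of Figure~\ref{fig:main} is such a game, with questions as types. Scaling it down gives the following theorem.

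\begin{theorem}\label{thm:bayes}
There is a constant $\gamma_0>0$ for which the following problem is $\EXP$-hard. Given a two-player Bayesian game with payoffs in $[-1,1]$ and a strategy $s$, distinguish between these cases:
\begin{itemize}[nosep]
\item no elimination sequence deletes $s$;
\item $s$ is deleted by iteratively removing the strategies that are strictly $\gamma_0$-dominated by pure strategies.
\end{itemize}
Consequently, it is $\EXP$-complete to decide whether a strategy survives iterated strict dominance, and whether it survives iterated admissibility. This holds with pure or with mixed dominating strategies. It also holds if the types are independent and each player's payoff depends only on his own type and the two actions.
\end{theorem}

\begin{proof}
We use the binary linear codes of Dinur, Evra, Livne, Lubotzky and Mozes~\cite{DELLM}. They can be constructed in polynomial time, have geometrically growing lengths, and have constant rate and constant relative distance $\delta$. Their tester picks a uniformly random set $q$ from a family of sets of constant size $\ell$ that covers all coordinates equally often. It accepts a word $f$ if $f|_q$ lies in a set $A_q$ of allowed views. It always accepts codewords, and it rejects any $f$ with probability at least $\kappa$ times the relative distance of $f$ from the code, for a constant $\kappa>0$.

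Choose $q$ as the tester does and $z$ uniformly in $q$. If $\Pr[g_q(z)\ne f(z)]=\varepsilon$ with all $g_q\in A_q$, then the tester rejects $f$ with probability at most $\ell\varepsilon$. So $f$ is within distance $\ell\varepsilon/\kappa$ of a codeword. These codes are therefore $(\delta,1+\ell/\kappa)$-testable in the sense of Definition~\ref{def:code}.

Let $L\in\EXP$. Since $\EXP$ is alternating polynomial space~\cite{CKS}, Lemma~\ref{lem:rules} applies with $K=\poly(n)$ and gives polynomially many labels. Form the Bayesian game of the two-round protocol. Its prior is the distribution of $(q_1,q_2)$, its actions are the answers, and its payoffs are the expected payments given $(q_1,q_2)$. Views are written as $\ell$-bit strings, and an illegal view is read as $0$. This game can be written down in polynomial time, and $\eta$ is a constant. Put $\gamma_0=\eta/4$.

Let $s$ always report $1$ and make a claim with the rule whose head is $\start_1$, index $0$, a fixed tag and the view $0$. If $x\in L$, then $s$ is honest, and by Lemma~\ref{lem:complete} it is never deleted.

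If $x\notin L$, then $s$ makes a false start with probability $1$. Let $X$ be the final set of any of the procedures in the theorem. By Lemma~\ref{lem:replace}, no strategy in $X_i$ is strictly $\gamma_0$-dominated against $X_{-i}$ by a pure strategy. Lemma~\ref{lem:sound}, applied to the constant sequence $X,X,\dots$, shows that $s$ is not in $X$. This proves hardness. Membership in $\EXP$ follows by writing out all strategies, as in Lemma~\ref{lem:upper}.

For the last statement, let $Q$ be the set of types, let $\nu$ be the prior, and let $R(q,q',a,a')$ be a player's payoff. Make the types independent and uniform. Let an action be a pair consisting of a named type and an old action. A player of type $q$ who plays $(\tilde q,a)$ against $(q',a')$ gets
\[
|Q|^2\,\nu(q,q')\,R(q,q',a,a')\ \text{ if }\tilde q=q,\qquad\text{and}\qquad -|Q|^2-1\ \text{ otherwise.}
\]
A strategy that misnames a type is strictly dominated by a pure strategy that does not. So no final set contains it, and it is never a best response. Strategies that name their types correctly have the same expected payoffs against each other as before. Hence Lemma~\ref{lem:sound} applies with $\gamma=0$, and the proof of Lemma~\ref{lem:complete} goes through unchanged.
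\end{proof}

By the time hierarchy theorem, none of these problems has a polynomial-time algorithm. This answers the question of Conitzer and Sandholm in the negative, without any complexity assumption.

\end{document}
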